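\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Smoothed Analysis of Branch-and-Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branch-and-bound is known to build trees of polynomial size on several families of fully random $0/1$ programs with a fixed number of constraints. We extend this to arbitrary programs under Gaussian perturbation. Suppose that there are $n$ variables and $m$ constraints, that the columns have Euclidean norm at most one, and that every coefficient receives noise of standard deviation $\sigma\le1$. We show that with high probability the best-bound tree has at most $\exp(O(m\log n+\sqrt{m\log n}/\sigma))$ nodes, for all right-hand sides and all branching rules at once. The dependence on $\sigma$ is optimal. In particular, for fixed $m$, the smoothed tree size is polynomial if and only if $\sigma=\Omega(1/\sqrt{\log n})$.

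The proof shows that every fractional point of large entropy is dominated by an integer point. It uses a second moment computation weighted by the Gram-Schmidt walk, an idea from the smoothed analysis of the Koml\'os problem, together with the Remez inequality.
\end{abstract}

\section{Introduction}

A basic problem in integer programming is to explain why branch-and-bound \cite{LD60} works as well as it does. Consider the program
\begin{equation}\label{eq:ip}
\OPT=\max\{\ip{c}{x} : Ax\le b,\ x\in\{0,1\}^n\},\qquad A\in\R^{m\times n},
\end{equation}
where $\OPT=-\infty$ if there is no feasible point. The algorithm grows a binary tree. At each node some variables are fixed and the linear relaxation (LP) is solved over the others. The node is discarded if its LP is infeasible, has an integral optimum, or cannot beat an integer solution found earlier. Otherwise a \emph{branching rule} picks a free variable, which is set to $0$ in one child and to $1$ in the other. The \emph{best-bound} algorithm always processes an open node of largest LP value. In the worst case every such tree has exponential size, already for $m=1$ \cite{Jer74,Chv80}.

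For the simplex method, the analogous gap between theory and practice was addressed by the smoothed analysis of Spielman and Teng \cite{ST04}, in which an arbitrary input is perturbed by Gaussian noise. For branch-and-bound, Dey, Dubey and Molinaro \cite{DDM-lower} showed that Gaussian noise does not prevent exponential trees, using instances with exponentially many constraints. For a fixed number of constraints, specially designed algorithms based on dynamic programming have polynomial smoothed complexity \cite{BV06,RV07}. To our knowledge, no polynomial smoothed bound was known for branch-and-bound itself, even for $m=1$ and constant noise.

\medskip\noindent\textbf{Random instances.}
Much more is known when the data are fully random. Building on the integrality gap estimate of Dyer and Frieze \cite{DF89}, Dey, Dubey and Molinaro \cite{DDM} proved a polynomial bound for fixed $m$ when $A$ and $c$ are uniform in $[0,1]$ and $b$ is proportional to $n$. For standard Gaussian data, Borst, Dadush, Huiberts and Tiwari \cite{BDHT} obtained the bound $e^{O(m^{2.25})}n^{O(m^{1.25})}$ with constant probability, provided that the negative part of $b$ has norm at most $n/10$. They asked about columns with nonzero means and about relaxing the restriction on $b$. Borst, Dadush and Mikulincer \cite{BDM} proved a bound of $n^{\poly(m)}$ with high probability for a class of centered logconcave columns and for some discrete distributions. Recently, Dey, Molinaro and Xu \cite{DMX} treated branch-and-price on random two-stage programs.

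All of these works first show that the integrality gap is small, of order $\log^2 n/n$ for fixed $m$, and then count the points of small reduced cost. As noted in \cite{BDM}, strong gap bounds cannot be expected for perturbed worst-case instances. Indeed, Section~\ref{sec:lower} contains perturbed knapsack instances that have constant gap and to which our polynomial bound nevertheless applies.

\medskip\noindent\textbf{The smoothed model.}
Let $d=m+1$ and collect the data in the matrix
\[
W=\begin{pmatrix}c^\top\\-A\end{pmatrix}\in\R^{d\times n}.
\]
We assume that $W=M+R$, where $M$ is an arbitrary matrix whose columns have Euclidean norm at most $1$, and $R$ has independent $\CN(0,\sigma^2)$ entries with $0<\sigma\le1$. (Larger noise reduces to $\sigma=1$ by scaling.) The vector $b$ is not perturbed, and may be chosen after $R$ is revealed.

\subsection{Results and Techniques}

Throughout, $n\ge2$, $m\ge1$ and
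\[
h_0:=m\log n+\frac{\sqrt{m\log n}}{\sigma}.
\]

\begin{theorem}[Smoothed branch-and-bound]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $M$ and every $h\ge Ch_0$. With probability at least $1-e^{-h/C}$, for every $b\in\R^m$ and every branching rule, the best-bound tree for \eqref{eq:ip} has at most $2ne^h+1$ nodes.
\end{theorem}

Take $h=Ch_0$ and note that $h_0\le 2m\log n+1/\sigma^2$. Then with probability at least $1-n^{-m}$ the tree has size
\[
e^{O(h_0)}\le n^{O(m)}e^{O(1/\sigma^2)}.
\]
The special case $M=0$ improves the bound of \cite{BDHT} to $n^{O(m)}$ and removes the condition on $b$. The next result shows that the term involving $\sigma$ is needed whenever it is the dominant one and $\sigma$ is not very small.

\begin{theorem}[Matching lower bound]\label{thm:lower}
There is an absolute constant $\alpha>0$ such that the following holds for all large $n$, all $m\le n^{1/10}$ and all $\sigma\le\alpha/\sqrt{m\log n}$. There are $M$ and $b$ for which, with probability at least $1-1/n$, every branch-and-bound tree has at least
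\[
\exp\Big(\alpha\min\Big\{\frac{\sqrt{m\log n}}{\sigma},\ mn^{1/4}\log n\Big\}\Big)
\]
nodes, whatever the rules for branching and node selection.
\end{theorem}

So for $m\le n^{1/10}$ and $n^{-1/4}\le\sigma\le\alpha/\sqrt{m\log n}$, the smoothed tree size is $\exp(\Theta(\sqrt{m\log n}/\sigma))$. For fixed $m$, it is polynomial in $n$ exactly when $\sigma=\Omega(1/\sqrt{\log n})$.

\begin{remark}
The results of \cite{BV06,RV07} allow general noise of bounded density. Theorem~\ref{thm:main} does not extend to that setting. We show in Proposition~\ref{prop:uniform} that uniform noise of constant width can leave every tree with $2^{\Omega(n^{1/3})}$ nodes, even for $m=1$.
\end{remark}

Theorem~\ref{thm:main} follows from a rounding theorem that does not mention $b$. For $p\in[0,1]$ let $H(p)=-p\log p-(1-p)\log(1-p)$, and define the \emph{entropy} of $x\in[0,1]^n$ as $H(x)=\sum_jH(x_j)$.

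\begin{theorem}[Domination]\label{thm:dom}
There is an absolute constant $C$ such that the following holds for every $M$ and every $h\ge Ch_0$. With probability at least $1-e^{-h/C}$, for every $x\in[0,1]^n$ with $H(x)\ge h$ there is a $y\in\{0,1\}^n$ such that $Wy>Wx$ in every coordinate.
\end{theorem}

Our starting point is the work of Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS} on the smoothed Koml\'os problem. They take a second moment over the noise, with colorings weighted by the Gram-Schmidt walk. The walk is run on the worst-case matrix stacked with the identity, so that a sample balances the worst-case part while two samples remain far apart. We combine this idea with three further ingredients.

\begin{itemize}
\item \textbf{Entropy in place of the integrality gap.} Averaging LP solutions over a large tree gives a feasible point of large entropy and value at least $\OPT$. Theorem~\ref{thm:dom} says that no such point exists.

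\item \textbf{Weights for sparse fractional points.} The entropy of $x$ may come from many tiny coordinates, and then a rounding of $x$ has very few ones. We apply the walk once for each binary digit of $x$, and measure the distance between roundings in a metric adapted to $x$. This captures a constant fraction of the entropy.

\item \textbf{The Remez inequality in place of Paley-Zygmund.} We need exponentially small failure probability, and we must reach targets far in the tail of the noise. A comparison of the second moment with the squared first moment is not suited to either task. We use the second moment only at high frequencies, and control the low frequencies by polynomial approximation.
\end{itemize}

\medskip\noindent\textbf{Notation.}
Logarithms are natural unless a base is shown, $\|\cdot\|$ is the Euclidean norm, and $\one$ is the all-ones vector. Inequalities between vectors are coordinatewise. We write $w_j$ for the columns of $W$, and identify a $0/1$ vector with its support. All implicit constants are absolute.

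\subsection{Overview and Preliminaries}

We outline the argument and state the known results that it uses.

\medskip\noindent\textbf{Branch-and-bound trees.}
We need just two facts about the algorithm. First, a node with LP value larger than $\OPT$ is never a leaf of the final tree. Second, the best-bound algorithm branches only at nodes whose LP is feasible and has value at least $\OPT$ \cite[Lemma~1]{DDM}.

\medskip\noindent\textbf{Removing the dependence on the noise.}
The point $x$ in Theorem~\ref{thm:dom} may depend on $R$ in any way. By convex duality, it is essentially enough to treat the points
\begin{equation}\label{eq:gibbs}
x(\lambda)_j=\frac{e^{\ip{\lambda}{w_j}}}{1+e^{\ip{\lambda}{w_j}}},\qquad \lambda\in\R^d_{\ge0}.
\end{equation}
These are the maximum entropy points familiar from the work of Barvinok and Hartigan \cite{BH10}. The point $x(\lambda)$ sees only the component of the noise along $\lambda$. In that direction we just need an inequality, which we get by choosing signs. In the $m$ orthogonal directions the noise is independent of $x(\lambda)$, and there we must hit a target to within $1/\poly(n)$. A union bound over $n^{O(m)}$ values of $\lambda$ finishes the proof.

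\medskip\noindent\textbf{Weighted second moment.}
Let $V$ be the projection of $W$ onto these $m$ directions. Rounding the coordinates of $x$ independently leaves too large an error in the worst-case part of $V$. As in \cite{BJMSS}, we turn to the Gram-Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL}, with the following guarantee of Harshaw, S\"avje, Spielman and Zhang.

\begin{theorem}[\cite{HSSZ}]\label{thm:gs}
For any vectors $v_1,\dots,v_k$ of Euclidean norm at most $1$, there is a random $\chi\in\{\pm1\}^k$ such that $\E\exp\ip{\phi}{\sum_j\chi_jv_j}\le\exp(\|\phi\|^2/2)$ for all vectors $\phi$.
\end{theorem}

From it we build a distribution $\nu$ on roundings $y$ of $x$ whose worst-case error is $O(\sqrt m)$. Let $\varphi(\xi)=\E_{y\sim\nu}e^{i\ip{\xi}{V(y-x)}}$. For fixed weights $\nu$, averaging over the noise gives
\[
\E|\varphi(\xi)|^2\le\E_{y,y'\sim\nu}\exp\big(-\sigma^2\|\xi\|^2\|y-y'\|^2/2\big).
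\]
Two samples from $\nu$ are rarely close. This makes the right side $e^{-\Omega(h)}$ once $\|\xi\|$ exceeds a threshold $B$ of order $\sqrt{\log n}/\sigma$. Fourier decay has been used before for the discrepancy of random matrices \cite{HR19,FS20,BDM}, with independent signs and together with an estimate of $\varphi$ near the origin. We need no such estimate.

\medskip\noindent\textbf{From Fourier decay to hitting a target.}
Up to an error $e^{-\Omega(h)}$, the smoothed law of $V(y-x)$ has no frequencies above $B$. On a segment of length $\rho$ it therefore behaves like a polynomial of degree $O(B\rho)$, and a polynomial cannot be large at one point and tiny on half of the segment. This use of the following classical inequality is standard in the study of uncertainty principles; see for example \cite{Kov01}.

\begin{theorem}[Remez \cite{Rem36}]\label{thm:remez}
Let $p$ be a real polynomial of degree at most $q$, let $I$ be a bounded interval, and let $Y\subseteq I$ have positive measure. Then $\sup_I|p|\le(4|I|/|Y|)^q\sup_Y|p|$.
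\end{theorem}

It follows that the reachable points fill more than half of a suitable segment whose length can be a small multiple of $h/B$. We split the columns into two groups, and two such sets must then meet. The segment has to be longer than the rounding error $\sqrt m$, which is the origin of the condition $h\gtrsim\sqrt{m\log n}/\sigma$.

We also use the standard estimate
\begin{equation}\label{eq:gauss}
\p\big[\|Z\|>s(\sqrt k+t)\big]\le e^{-t^2/2}\qquad\text{for } Z\sim\CN(0,s^2I_k),\ t\ge0.
\end{equation}

\section{Proof of the Smoothed Upper Bound}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:dom}. The reduction to disjoint nodes below is as in \cite{DDM}, where the nodes are then counted by their reduced costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the conclusion of Theorem~\ref{thm:dom} holds, and fix $b$ and a best-bound tree with more than one node. Let $T$ be the number of internal nodes both of whose children are leaves. Every internal node lies on the path from the root to one of them, and such a path has at most $n$ nodes. So the tree has at most $2nT+1$ nodes.

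These $T$ nodes correspond to pairwise disjoint faces $F$ of the cube. Each face contains a point $x^F$ with $Ax^F\le b$ and $\ip{c}{x^F}\ge\OPT$. Let $\bar x$ be the average of these points. Choose $F$ uniformly, and round the coordinates of $x^F$ independently and without bias to get $Y\in\{0,1\}^n\cap F$. Then $\E Y=\bar x$, and $Y$ determines $F$. Thus $\log T$ is at most the Shannon entropy of $Y$, which by subadditivity is at most $H(\bar x)$.

If $H(\bar x)\ge h$, there is a $y\in\{0,1\}^n$ with $Ay<A\bar x\le b$ and $\ip cy>\ip{c}{\bar x}\ge\OPT$, which is impossible. Hence $T<e^h$.
\end{proof}

\begin{remark}
The same proof allows arbitrary unperturbed continuous variables. Consider maximizing $\ip cx+f(u)$ subject to $Ax+a(u)\le b$, where $u$ ranges over a compact convex set, $f$ is concave, the coordinates of $a$ are convex, and all these functions are continuous. Average the pairs $(x^F,u^F)$, and replace $\bar x$ by $y$ while keeping $\bar u$.
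\end{remark}

We turn to Theorem~\ref{thm:dom}. For the rest of this section, $C$ is a sufficiently large constant and
\begin{equation}\label{eq:standing}
Ch_0\le h\le n.
\end{equation}
The upper bound may be assumed since $H(x)<n$ for all $x$. It follows from \eqref{eq:standing} that $n$ and $h$ are as large as we wish, that $d\le n$, and that $\sigma\ge1/n$. The main step is the following statement about a point that does not depend on the noise. It is proved in Section~\ref{sec:second}.

\begin{lemma}[Rounding a fixed point]\label{lem:fixed}
There is a constant $c_1>0$, independent of $C$, with the following property. Let $V\in\R^{m\times n}$ be the sum of a fixed matrix with columns of norm at most $1$ and a matrix of independent $\CN(0,\sigma^2)$ entries. Fix $r\in\R^n$ and $x\in[0,1]^n$ with $H(x)\ge h/2$. Then with probability at least $1-e^{-c_1h}$, for every $z\in\R^m$ with $\|z\|\le1$ there is a $y\in\{0,1\}^n$ such that
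\[
\ip{r}{y-x}\ge0\qquad\text{and}\qquad\|V(y-x)-z\|\le n^{-10}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $\Gamma$ consist of the points of $n^{-12}\mathbb Z^d$ with all coordinates in $(0,2n^9]$, so that $|\Gamma|\le n^{44m}$. For $\lambda\in\Gamma$ let $\theta=\lambda/\|\lambda\|$, and let $P\in\R^{m\times d}$ have rows that form an orthonormal basis of $\theta^\perp$. Put
\[
r=W^\top\theta,\qquad V=PW.
\]
Then $r$ and $V$ are independent, $V$ has the form required by Lemma~\ref{lem:fixed}, and the point $x(\lambda)$ in \eqref{eq:gibbs} is a function of $r$.

Call an index $j$ \emph{movable} if $|r_j|>n^{-3}$ and $n^{-2}<x(\lambda)_j<1-n^{-2}$. Obtain $x^+$ from $x(\lambda)$ by adding $n^{-2}\operatorname{sign}(r_j)$ to the first movable coordinate $j$. If there is none, let $x^+=x(\lambda)$. The point $x^+$ is also a function of $r$.

\medskip\noindent\textbf{The good events.} We require the following.
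\begin{itemize}
\item[(a)] $\|w_j\|\le n$ for all $j$.
\item[(b)] For every $\lambda\in\Gamma$, fewer than $h/4$ indices satisfy $|r_j|\le n^{-3}$.
\item[(c)] For every $\lambda\in\Gamma$ with $H(x^+)\ge h/2$, the conclusion of Lemma~\ref{lem:fixed} holds for $V$, $r$ and $x^+$.
\end{itemize}
By \eqref{eq:gauss}, (a) fails with probability at most $e^{-n}$. For a fixed $\lambda$, the $r_j$ are independent and $\p[|r_j|\le n^{-3}]\le n^{-3}/\sigma\le n^{-2}$. A union bound over sets of $\lceil h/4\rceil$ indices shows that (b) fails for this $\lambda$ with probability at most $n^{-h/4}$. For (c), we condition on $r$ and apply Lemma~\ref{lem:fixed}. The total failure probability is at most
\[
e^{-n}+n^{44m}\big(n^{-h/4}+e^{-c_1h}\big)\le e^{-h/C}.
\]
Assume (a)--(c) from now on, and let $x\in[0,1]^n$ satisfy $H(x)\ge h$.

\medskip\noindent\textbf{Passing to a grid point.} Let $\eta=n^{-8}$, and for $\lambda\ge0$ define
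\[
\psi(\lambda)=\sum_j\log\big(1+e^{\ip{\lambda}{w_j}}\big)-\ip{\lambda}{Wx-\eta\one}.
\]
We have $\log(1+e^t)\ge pt+H(p)$ for all $p\in[0,1]$, with equality at $p=e^t/(1+e^t)$. Therefore
\[
\psi(\lambda)\ge H(x)+\eta\|\lambda\|_1\qquad\text{and}\qquad\psi(\lambda)=H(x(\lambda))+\ip{\lambda}{\nabla\psi(\lambda)},
\]
where $\nabla\psi(\lambda)=Wx(\lambda)-Wx+\eta\one$. By the first relation, $\psi$ attains its minimum over $\R^d_{\ge0}$ at some $\lambda^*$. There $\nabla\psi(\lambda^*)\ge0$ and $\ip{\lambda^*}{\nabla\psi(\lambda^*)}=0$, and so
\[
Wx(\lambda^*)\ge Wx-\eta\one,\qquad H(x(\lambda^*))\ge h+\eta\|\lambda^*\|_1.
\]
In particular $\|\lambda^*\|_1\le n^9$. Choose $\lambda\in\Gamma$ with $\|\lambda-\lambda^*\|_\infty\le n^{-12}$. By (a), $|\ip{\lambda-\lambda^*}{w_j}|\le n^{-10}$ for all $j$. Both $e^t/(1+e^t)$ and its entropy are $1$-Lipschitz functions of $t$. Using (a) once more, we get
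\begin{equation}\label{eq:grid}
Wx(\lambda)\ge Wx-2\eta\one,\qquad H(x(\lambda))\ge h-1.
\end{equation}

\medskip\noindent\textbf{Finding the integer point.} By (b), the coordinates with $|r_j|\le n^{-3}$ contribute at most $h/4$ to $H(x(\lambda))$. Those within $n^{-2}$ of $\{0,1\}$ contribute at most $nH(n^{-2})\le1$. So a movable index exists, and
\[
\ip{r}{x^+-x(\lambda)}\ge n^{-5},\qquad H(x^+)\ge h-2\ge h/2.
\]
The vector $z=V(x(\lambda)-x^+)+3\eta P\one$ has norm at most $n^{-1}+3\eta\sqrt d\le1$. Let $y$ be the point that (c) provides for this $z$, and set $\Delta=W(y-x(\lambda))-3\eta\one$. Then
\[
\|P\Delta\|=\|V(y-x^+)-z\|\le n^{-10},\qquad\ip\theta\Delta\ge n^{-5}-3\eta\sqrt d>0.
\]
Since $\theta\ge0$, this gives $\Delta=\ip\theta\Delta\,\theta+P^\top P\Delta\ge-n^{-10}\one$. Together with \eqref{eq:grid}, we obtain $Wy\ge Wx+(\eta-n^{-10})\one>Wx$.
\end{proof}

\subsection{The Weighted Second Moment}\label{sec:second}

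We now prove Lemma~\ref{lem:fixed}. If $x_j>1/2$, replace $x_j$ and $y_j$ by $1-x_j$ and $1-y_j$, and negate $r_j$ and the $j$th column of $V$. This preserves the hypotheses and the conclusion, so we may assume that $x\in[0,1/2]^n$. Let $N=\lceil2\log_2n\rceil$, and define the \emph{level} of coordinate $j$ as
\[
\ell_j=\max\{\ell\in\{1,\dots,N\}: x_j\le2^{-\ell}\}.
\]
If $\ell_j<N$, then $H(x_j)\le x_j\log(e/x_j)\le3\ell_jx_j$. If $\ell_j=N$, then $H(x_j)\le1/n$. Hence $\sum_j\ell_jx_j\ge(h/2-1)/3$. Each term of this sum is at most $1/2$, so a greedy partition $[n]=J_1\cup J_2$ gives a number $g$ such that
\begin{equation}\label{eq:halves}
h/13\le g\le n\qquad\text{and}\qquad g\le\sum_{j\in J_a}\ell_jx_j\le g+\tfrac12\quad(a=1,2).
\end{equation}

The weights for the second moment come from the next lemma, proved in Section~\ref{sec:dist}. In its statement, $x$, $r$ and $\ell$ are restricted to the set $J$.

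\begin{lemma}[Multilevel Gram-Schmidt distribution]\label{lem:dist}
Let $J\subseteq[n]$ and let $U\in\R^{m\times J}$ have columns of norm at most $\Lambda$. There is a distribution $\nu$ on $\{0,1\}^J$ with the following properties.
\begin{itemize}
\item[(i)] Every $y$ in the support of $\nu$ satisfies
\[
\ip{r}{y-x}\ge0,\qquad\|U(y-x)\|\le4\Lambda\sqrt m,\qquad|\ip{\ell}{y-x}|\le4N.
\]
\item[(ii)] Two independent samples $y,y'$ from $\nu$ satisfy
\[
\E\exp\Big(-3\sum_{j\in J}\ell_j(y_j-y'_j)^2\Big)\le\exp\big(2N-\ip\ell x/10\big).
\]
\end{itemize}
\end{lemma}

\noindent\textbf{Parameters.} Set
\[
\kappa=10^{-6},\quad\eps=n^{-11},\quad\Lambda=1+\sigma(\sqrt m+\sqrt{2g}),\quad B=\frac{\sqrt{6N}}{\sigma},\quad\rho=\frac{10\kappa g}{B},\quad\tau=e^{-g/30}.
\]
We have $\Lambda B\sqrt m=O(h_0+\sqrt{h_0g})$ and $g\ge Ch_0/13$. So for $C$ large enough,
\begin{equation}\label{eq:params}
120N\le g,\qquad m\le\kappa^2g,\qquad4\Lambda B\sqrt m\le\kappa g,\qquad4(3n/\eps)^m\le e^{\kappa g}.
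\end{equation}
In particular, $1\le\rho\le n$.

\medskip\noindent\textbf{Splitting the noise.} Write $V=V'+V''$ with $V'$ and $V''$ independent, as follows. The entries in column $j$ of $V''$ are independent $\CN(0,\sigma^2\ell_j/N)$ variables. The matrix $V'$ consists of the fixed part of $V$ and the remaining noise. By \eqref{eq:gauss}, with probability at least $1-ne^{-g}$ all columns of $V'$ have norm at most $\Lambda$. We condition on such a $V'$, so that only $V''$ remains random.

For $a=1,2$, let $\nu_a$ be given by Lemma~\ref{lem:dist} for $J=J_a$ and $U=V'_{J_a}$. This distribution does not depend on $V''$. For $y\in\{0,1\}^{J_a}$ and $u\in\R^m$, put
\[
X_a(y)=V_{J_a}(y-x_{J_a}),\qquad F_a(u)=\E_{y\sim\nu_a}\exp\Big(-\frac{\|X_a(y)-u\|^2}{2\eps^2}\Big).
\]
So $F_a(u)$ is a weighted count of the roundings that land near $u$. The following three claims are proved in Section~\ref{sec:claims}. The first says that $F_a$ is not too small at some point near the origin.

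\begin{claim}\label{cl:peak}
With probability at least $1-2e^{-\kappa^2g/2}$, there is a point $u_a$ with $\|u_a\|\le\rho$ and $F_a(u_a)\ge e^{-\kappa g}$.
\end{claim}

Call a real function \emph{nearly band-limited} if it equals $f_0+f_1$, where $|f_1|\le\tau$ everywhere and, for all $q\ge1$, the $q$th derivative of $f_0$ in every unit direction is at most $B^q$ in absolute value. The second claim is the second moment estimate.

\begin{claim}\label{cl:band}
With probability at least $1-e^{-g/60}$, the function $F_a$ is nearly band-limited.
\end{claim}

\begin{claim}\label{cl:remez}
Let $f$ be nearly band-limited, and let $I$ be a segment of positive length at most $3\rho$. If $f\ge e^{-\kappa g}$ at some point of $I$, then $|f|>\tau$ on more than half of $I$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
By \eqref{eq:halves}, the bound on $V'$ and the conclusions of Claims~\ref{cl:peak} and~\ref{cl:band} for $a=1,2$ all hold, except with probability at most
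\[
ne^{-g}+4e^{-\kappa^2g/2}+2e^{-g/60}\le e^{-c_1h},\qquad c_1=\kappa^2/30.
\]
Assume that they hold, and let $\|z\|\le1$. The segment $I$ from $u_1$ to $z-u_2$ has length at most $2\rho+1\le3\rho$. The functions $u\mapsto F_1(u)$ and $u\mapsto F_2(z-u)$ are nonnegative and nearly band-limited, and each is at least $e^{-\kappa g}$ at an endpoint of $I$. By Claim~\ref{cl:remez}, some $u\in I$ satisfies both $F_1(u)>\tau$ and $F_2(z-u)>\tau$. (If $I$ is a single point, this is immediate.)

By the definition of $F_a$, there are $y^1$ and $y^2$ in the supports of $\nu_1$ and $\nu_2$ with
\[
\|X_1(y^1)-u\|\le\eps\sqrt{g/15},\qquad\|X_2(y^2)-(z-u)\|\le\eps\sqrt{g/15}.
\]
Their concatenation $y$ satisfies $\|V(y-x)-z\|\le2\eps\sqrt{n/15}\le n^{-10}$. Finally, $\ip r{y-x}\ge0$ by Lemma~\ref{lem:dist}(i).
\end{proof}

\subsection{The Multilevel Gram-Schmidt Distribution}\label{sec:dist}

We round one binary digit at a time, as in \cite{LSV86}. At each digit we stack the matrix with the identity, as in \cite{BJMSS}.

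\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Round each $x_j$ to a multiple of $2^{-N}$, upwards if $r_j\ge0$ and downwards otherwise. Call the result $x^{(N)}$. Then $\ip r{x^{(N)}-x}\ge0$, $\|x^{(N)}-x\|_1\le1/n$, and $x^{(N)}_j\le2^{-\ell_j}$.

For $i=N,\dots,1$, suppose that $x^{(i)}\in[0,1]^J$ has coordinates in $2^{-i}\mathbb Z$. Let $O_i$ be the set of coordinates that are odd multiples of $2^{-i}$. Apply Theorem~\ref{thm:gs} to the vectors
\[
\tfrac1{\sqrt3}\big(e_j,\ U_j/\Lambda,\ \ell_j/N\big),\qquad j\in O_i,
\]
which have norm at most $1$. We get a random $\chi\in\{\pm1\}^{O_i}$, which we extend by zeros to $J$. It satisfies $\E\|U\chi\|^2\le3\Lambda^2m$ and $\E\ip\ell\chi^2\le3N^2$. Moreover, for each $S\subseteq O_i$, the Chernoff bound shows that each of the events $\chi|_S\equiv1$ and $\chi|_S\equiv-1$ has probability at most $e^{-|S|/6}$.

By Markov's inequality, with probability at least $1/2$ we have
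\begin{equation}\label{eq:level}
\|U\chi\|\le\sqrt{12}\,\Lambda\sqrt m\qquad\text{and}\qquad|\ip\ell\chi|\le\sqrt{12}\,N.
\end{equation}
Condition on this event, and then replace $\chi$ by $-\chi$ if $\ip r\chi<0$. The resulting vector $\chi^{(i)}$ satisfies \eqref{eq:level} and $\ip{r}{\chi^{(i)}}\ge0$. Given all earlier choices,
\begin{equation}\label{eq:levelspread}
\p\big[\chi^{(i)}|_S\equiv1\big]\le4e^{-|S|/6}\qquad\text{for all } S\subseteq O_i.
\end{equation}
Set $x^{(i-1)}=x^{(i)}+2^{-i}\chi^{(i)}$, and let $\nu$ be the law of $y=x^{(0)}\in\{0,1\}^J$. Summing over $i$ gives (i), since $\sqrt{12}+1/n\le4$.

For (ii), write $\ell(S)=\sum_{j\in S}\ell_j$. A step with $i>\ell_j$ cannot take coordinate $j$ above $2^{-\ell_j}$, so $x^{(\ell_j)}_j\in\{0,2^{-\ell_j}\}$. A coordinate that reaches $0$ stays there. Hence $y_j=1$ forces $j\in O_i$ and $\chi^{(i)}_j=1$ for every $i\le\ell_j$. Applying \eqref{eq:levelspread} at step $i$ to $\{j\in S:\ell_j\ge i\}$ and multiplying, we get
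\[
\p[S\subseteq y]\le4^Ne^{-\ell(S)/6}\qquad\text{for all } S\subseteq J.
\]
Now fix $y$ in the support of $\nu$, and sum over the possible values $S$ of $y\cap y'$:
\begin{align*}
\E_{y'}\exp\Big(-3\sum_j\ell_j(y_j-y'_j)^2\Big)
&\le\sum_{S\subseteq y}e^{-3\ell(y\setminus S)}\,4^Ne^{-\ell(S)/6}
=4^N\prod_{j\in y}\big(e^{-3\ell_j}+e^{-\ell_j/6}\big)\\
&\le4^N\big(e^{-3}+e^{-1/6}\big)^{\ell(y)}\le4^Ne^{-\ell(y)/10}.
\end{align*}
By (i), $\ell(y)\ge\ip\ell x-4N$. Since $\log4+0.4<2$, this proves (ii).
\end{proof}

\subsection{Proofs of the Claims}\label{sec:claims}

In the first two proofs we drop the index $a$ and restrict everything to $J_a$.

\begin{proof}[Proof of Claim~\ref{cl:peak}]
Fix $y$ in the support of $\nu$. By Lemma~\ref{lem:dist}(i) and \eqref{eq:params}, $\|V'(y-x)\|\le\kappa g/B$. The vector $V''(y-x)$ has law $\CN(0,s^2I_m)$, where
\[
s^2=\frac{\sigma^2}N\sum_j\ell_j(y_j-x_j)^2\le\frac{\sigma^2}{N}\ip\ell{y+x}\le\frac{\sigma^2}N(2g+1+4N)\le\frac{18g}{B^2}.
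\]
By \eqref{eq:gauss}, except with probability $e^{-\kappa^2g/2}$ its norm is at most $s(\sqrt m+\kappa\sqrt g)\le9\kappa g/B$. In that case $\|X(y)\|\le\rho$. By Markov's inequality, with probability at least $1-2e^{-\kappa^2g/2}$ the set $\{y:\|X(y)\|\le\rho\}$ has $\nu$-measure at least $1/2$.

The ball of radius $\rho$ is covered by at most $(3\rho/\eps)^m$ balls of radius $\eps$ with centers inside it. One of these centers $u$ satisfies
\[
F(u)\ge\tfrac12e^{-1/2}(3\rho/\eps)^{-m}\ge e^{-\kappa g},
\]
by \eqref{eq:params} and $\rho\le n$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:band}]
Let $\varphi(\xi)=\E_{y\sim\nu}e^{i\ip\xi{X(y)}}$. If $\xi\sim\CN(0,\eps^{-2}I_m)$, then
\[
F(u)=\E_\xi\operatorname{Re}\big[\varphi(\xi)e^{-i\ip\xi u}\big].
\]
Let $f_0$ and $f_1$ be the contributions of $\|\xi\|\le B$ and $\|\xi\|>B$. Since $|\varphi|\le1$, differentiating under the expectation gives the required bounds on $f_0$. Also, $|f_1|$ is everywhere at most $Q:=\E_\xi[|\varphi(\xi)|\mathbf 1\{\|\xi\|>B\}]$.

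Fix $\xi$ with $\|\xi\|>B$. As $\nu$ does not depend on $V''$,
\begin{align*}
\E_{V''}|\varphi(\xi)|^2
&=\E_{y,y'\sim\nu}\Big[e^{i\ip\xi{V'(y-y')}}\,\E_{V''}e^{i\ip\xi{V''(y-y')}}\Big]\\
&\le\E_{y,y'\sim\nu}\exp\Big(-\frac{\sigma^2\|\xi\|^2}{2N}\sum_j\ell_j(y_j-y'_j)^2\Big)
\le e^{2N-g/10}\le e^{-g/12}.
\end{align*}
Here we used $\sigma^2B^2/(2N)=3$, Lemma~\ref{lem:dist}(ii), \eqref{eq:halves} and \eqref{eq:params}. By Jensen's inequality $\E Q^2\le e^{-g/12}$, and so $\p[Q>\tau]\le e^{-g/12+g/15}=e^{-g/60}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:remez}]
Parametrize $I$ by arc length. Let $q=\lceil1500\kappa g\rceil$, so that $q\ge50B|I|$. Let $p$ be the Taylor polynomial of $f_0$ of degree $q-1$ at an endpoint of $I$. On $I$ we have
\[
|f_0-p|\le\frac{(B|I|)^q}{q!}\le\Big(\frac{eB|I|}q\Big)^q\le16^{-q},
\]
and hence $|f-p|\le\tau+16^{-q}$. Suppose that $|f|\le\tau$ on at least half of $I$. On that set $|p|\le2\tau+16^{-q}$, so Theorem~\ref{thm:remez} gives
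\[
\sup_I|f|\le8^{q-1}(2\tau+16^{-q})+\tau+16^{-q}\le8^q\tau+2^{-q}\le8e^{(3200\kappa-1/30)g}+e^{-1000\kappa g}.
\]
For large $g$ this is less than $e^{-\kappa g}$, a contradiction.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both constructions are perturbations of Jeroslow's example \cite{Jer74}. For Theorem~\ref{thm:lower} we take $m$ copies of it. The noise is too weak to help an integer solution much, while a fractional solution can cancel the noise exactly. The latter rests on a robust form of Gluskin's observation \cite{Glu89} that the convex hull of many Gaussian vectors contains a large ball.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Partition $[n]$ into $m$ blocks of size at least $\lfloor n/m\rfloor$. Before perturbation, a variable in block $i$ has objective coefficient $1$ and constraint column $e_i$. Add to the objective and the constraints a matrix $G\in\R^{d\times n}$ of independent $\CN(0,2\sigma^2)$ entries. After dividing all the data by $\sqrt2$, this is an instance of our model. Put
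\[
\beta=\sigma\sqrt{2\log n},\qquad k=\Big\lfloor\min\Big\{\frac1{100\beta\sqrt m},\ n^{1/4}\Big\}\Big\rfloor,\qquad K=mk,\qquad b=(k+\tfrac12)\one.
\]
If $\alpha$ is small enough, then $k\ge1$.

\medskip\noindent\textbf{Properties of the noise.} With probability at least $1-1/n$, both of the following hold.
\begin{itemize}
\item[(N1)] $\|G\one_S\|\le3\beta\sqrt{|S|\max\{|S|,m\}}$ for every $S\subseteq[n]$.
\item[(N2)] For every unit vector $u\in\R^d$, each block contains at least $2\sqrt n$ indices $j$ with $\ip u{G_j}\ge\beta/4$.
\end{itemize}
For (N1), apply \eqref{eq:gauss} with $t=\sqrt{6|S|\log n}$. A union bound over $S$ gives failure probability at most $2n^{-2}$. For (N2), fix $u$ and a block. Each index satisfies $\ip u{G_j}\ge\beta/3$ with probability at least $n^{-1/10}$, and the block has at least $n^{9/10}/2$ indices. By the Chernoff bound, at least $2\sqrt n$ of them do so, except with probability $\exp(-n^{4/5}/16)$. Take a union bound over the blocks and over a $(1/n)$-net of the sphere of size at most $(3n)^d$. Under (N1), passing from the net to a general $u$ loses at most $3\beta\sqrt m/n\le\beta/12$.

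\medskip\noindent\textbf{The integer optimum.} Let $y\in\{0,1\}^n$ be feasible, with $s_i$ ones in block $i$ and $s$ ones in total. Since $s_i$ is an integer and $s_i+(Gy)_i\le k+1/2$, we have $s_i\le k+2|(Gy)_i|$. Summing over the blocks and using (N1),
\[
s\le K+2\sqrt m\,\|Gy\|\le K+6\beta\sqrt m\max\{s,K\}.
\]
As $\beta\sqrt m\le1/(100k)$, this forces $s\le2K$, and so $\|Gy\|\le6\beta K$. The value of $y$ is at most $s+\|Gy\|\le K+18\beta\sqrt m\,K$. Therefore $\OPT\le K+m/5$.

\medskip\noindent\textbf{Nodes that cannot be leaves.} Let $t=\lceil\sqrt n\rceil$ and $\gamma=1/1000$. At a given node, let $S$ be the set of variables fixed to $1$, and let $s_i$ be the number of these in block $i$. Call a block \emph{open} if fewer than $t$ of its variables are fixed. Call the node \emph{shallow} if $|S|<\gamma K$, if $s_i\le k$ for all $i$, and if $s_i=k$ for every block that is not open. A shallow node has more than $(1-\gamma)m$ open blocks.

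Fix a shallow node. Consider the vectors $x'\in[0,1]^n$ that are supported on the free variables of the open blocks, and whose sum over each open block $i$ is $k+1/2-s_i$. Each has total mass at least $K-|S|\ge K/2$. Their images $Gx'$ form a compact convex set $Z$. By (N2), for every unit vector $u$, each open block has at least $k+1$ free indices with $\ip u{G_j}\ge\beta/4$. Placing the mass on these indices shows that $\max_{v\in Z}\ip uv\ge\beta K/8$. So $Z$ contains the ball of radius $\beta K/8$ around the origin.

By (N1), $\|G\one_S\|\le3\sqrt\gamma\,\beta K\le\beta K/8$. We can therefore choose $x'$ with $G(\one_S+x')=0$. The point $\one_S+x'$ is feasible for the LP at the node, and its value is at least $K+(1-\gamma)m/2>\OPT$. Hence a shallow node is not a leaf.

\medskip\noindent\textbf{Counting nodes.} For each block $i$, independently choose a uniform $k$-element subset $Q_i$ of $[t]$. Walk down from the root. On the $q$th occasion that the path branches on a variable of block $i$, set that variable to $1$ if $q\in Q_i$, and to $0$ otherwise. Stop once $\lceil\gamma K\rceil$ variables have been set to $1$. Every earlier node on the path is shallow, so the walk does reach this stage. It stops at any given node with probability at most $(k/t)^{\lceil\gamma K\rceil}\le n^{-\gamma K/4}$. Thus the tree has at least $n^{\gamma K/4}$ nodes, and the theorem follows from the choice of $k$.
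\end{proof}

The root is shallow, so these instances have integrality gap at least $m/4$. For $m=1$ and $\sigma=\alpha/\sqrt{\log n}$, the gap is constant while the best-bound tree is polynomial by Theorem~\ref{thm:main}.

We finally consider uniform noise. Here the most profitable items crowd into a corner of the support, where they are almost identical.

\begin{proposition}\label{prop:uniform}
Let $m=1$, and let the weights $A_{1j}\in[1,2]$ and profits $c_j\in[0,1]$ be independent and uniform. Let $k=\lfloor n^{1/3}/10\rfloor$ and $b=k+1/2$. For large $n$, with probability $1-e^{-\Omega(k)}$, every branch-and-bound tree has at least $2^k$ nodes.
\end{proposition}

\begin{proof}
A feasible integer point has at most $k$ ones, so $\OPT\le k$. Let $\delta=1/(5k)$, and call $j$ \emph{good} if $A_{1j}\le1+\delta$ and $c_j\ge1-\delta$. The expected number of good indices is $\delta^2n\ge40k$. With probability $1-e^{-\Omega(k)}$, there are at least $2k+1$ of them.

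Consider a node at which fewer than $k$ good variables are fixed and all other fixed variables are $0$. Its face contains a point supported on good indices with total mass $(k+1/2)/(1+\delta)\in[k,k+1]$. This point is feasible, and its value is at least $(1-2\delta)(k+1/2)>k$. So the node is not a leaf. Following both children at good variables, and the $0$-child at the others, we reach $2^k$ distinct nodes.
\end{proof}

\section{Conclusion}

For a fixed number of constraints, Gaussian noise of magnitude $1/\sqrt{\log n}$ is necessary and sufficient to guarantee polynomial branch-and-bound trees. Several questions remain. We have not proved a matching lower bound when $\sigma$ is much larger than $1/\sqrt{m\log n}$, where our upper bound is $n^{O(m)}$, or when $\sigma$ is very small. Our model also perturbs the zero entries of $A$, and it would be useful to have a version that preserves sparsity. Finally, the lower bounds concern branching on single variables. It is natural to ask whether cutting planes or general disjunctions can make the dependence on $1/\sigma$ polynomial.

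\end{document}
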